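\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Maximally Stable Gaussian Sets under Negative Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Exchangeable Gaussians Theorem of Isaksson and Mossel, and its extension by Neeman, identify parallel half-spaces as the sets most likely to contain $k$ non-negatively correlated Gaussian vectors. We study what happens without the sign condition. For exchangeable vectors with correlation $\rho<0$ and sets of equal measure we prove:
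\begin{itemize}
\item For every even $k$ and every possible $\rho$, the problem reduces exactly to dimension one.
\item For even $k\ge4$, parallel \emph{slabs} are exactly optimal once $|\rho|$ is below a threshold depending only on the measure. For large even $k$ this covers all negative $\rho$, and the slab is symmetric when the vectors sum to zero.
\item For $k$ of either parity, an explicit formula gives the optimum up to a factor $1+O(1/k)$.
\end{itemize}
For an arbitrary correlation matrix we prove:
\begin{itemize}
\item $k$ dimensions always suffice, and about $\sqrt{2k}$ may be needed.
\item In the non-degenerate case, half-spaces are optimal only when sign changes reduce the problem to Neeman's theorem.
\end{itemize}
\end{abstract}

\section{Introduction}

Borell~\cite{Bo} showed that two positively correlated Gaussian vectors are most likely to fall in two sets of given measures when the sets are parallel half-spaces. Isaksson and Mossel~\cite{IM} extended this to $k$ exchangeable vectors with correlation $\rho\ge0$. They called the result the Exchangeable Gaussians Theorem (EGT) and applied it to Condorcet voting and coin flipping. Neeman~\cite{Ne} then allowed any non-negative correlations.

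For two vectors the sign of the correlation is immaterial, since one vector can be reflected. Three pairwise negative correlations cannot be removed in this way. This paper treats that situation, where the extremal sets turn out to be different.

\subsection{Maximally stable sets for exchangeable vectors}

Let $\gamma$ be the standard Gaussian measure and $\phi$ its density. Let $\Sigma$ be a $k\times k$ correlation matrix, that is, positive semidefinite with unit diagonal. Let $X_1,\dots,X_k\sim N(0,I_n)$ be jointly normal with $\mathbf{Cov}(X_i,X_j)=\Sigma_{ij}I_n$. For $a_1,\dots,a_k\in(0,1)$ put
\[
\Lambda_n(\Sigma)=\sup\{\P(\forall i: X_i\in A_i): A_i\subseteq\R^n,\ \gamma(A_i)=a_i\}.
\]

\begin{theorem}[\cite{Ne}; \cite{IM} in the exchangeable case]\label{thm:known}
If $\Sigma_{ij}\ge0$ for all $i,j$, then $\Lambda_n(\Sigma)$ is attained by half-spaces $\{x: x_1\le t_i\}$.
\end{theorem}

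The exchangeable matrix, with $\Sigma_{ij}=\rho$ for $i\ne j$, is a correlation matrix for $-\frac1{k-1}\le\rho\le1$. The left endpoint corresponds to $X_1+\dots+X_k=0$. In this subsection $\Sigma$ is exchangeable and $\rho\in[-\frac1{k-1},0)$, which is the range left out by the EGT. When all $a_i$ equal $a$ we write $\Lambda_n(k,\rho,a)$. For even $k$ and $A\subseteq\R$ let
\begin{equation}\label{eq:Nprob}
N(A)=\P\big(X_{i,1}\in A\text{ for } i\le k/2,\ \ X_{i,1}\in-A\text{ for } i>k/2\big),
\end{equation}
and let $M(a)=\sup\{N(A):A\subseteq\R,\ \gamma(A)=a\}$.

\begin{theorem}[Dimension one]\label{thm:one}
Let $k\ge4$ be even and $\rho\in[-\frac1{k-1},0)$. For all $n$ and all $A_1,\dots,A_k\subseteq\R^n$,
\[
\P(\forall i:X_i\in A_i)\le\prod_{i=1}^k M(\gamma(A_i))^{1/k}.
\]
In particular $\Lambda_n(k,\rho,a)=M(a)$ for every $n$. If $\rho>-\frac1{k-1}$, this value is attained, and each set of a maximizing $k$-tuple is a cylinder over a line, up to a null set.
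\end{theorem}

Our main result identifies an optimal one-dimensional set.

\begin{theorem}[Slab Theorem]\label{thm:slab}
For every $a\in(0,1)$ there is $r_0>0$ with the following property. Let $k\ge4$ be even and $\rho\in[-\frac1{k-1},0)$ with $|\rho|\le r_0$. Then there is a bounded interval $I$ with $\gamma(I)=a$ such that, for all $n$ and all $A_1,\dots,A_k\subseteq\R^n$ of measure $a$,
\[
\P(\forall i:X_i\in A_i)\le\P(\forall i:X_i\in S_i),\qquad
S_i=\begin{cases}\{x:x_1\in I\}& i\le k/2,\\ \{x:x_1\in -I\}& i>k/2.\end{cases}
\]
If $\rho=-\frac1{k-1}$, then $I=-I$, so all $S_i$ are the same symmetric slab.
\end{theorem}

The threshold does not depend on $k$. So for even $k\ge\max(4,1+1/r_0)$, Theorems~\ref{thm:known} and~\ref{thm:slab} together give extremal sets for the whole range $-\frac1{k-1}\le\rho\le1$. The value can be computed asymptotically for odd $k$ as well.

\begin{theorem}\label{thm:asym}
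Let $k\ge3$, $\rho\in[-\frac1{k-1},0)$ and $c=(k-1)|\rho|$. Uniformly in $n$ and $\rho$,
\[
\Lambda_n(k,\rho,a)=a^k\left(\max_I\frac{e^{c(V+z^2-1)/2}}{\sqrt{1-c+cV}}+O_a(1/k)\right).
\]
The maximum is over bounded intervals $I$ of measure $a$, and $z,V$ are the mean and variance of $\gamma$ conditioned on $I$. For $c=1$ it is attained only by the symmetric interval.
\end{theorem}

For $a=\frac12$ and $c=1$ the maximum is $1.724\ldots$, while a half-line gives $(1-2/\pi)^{-1/2}=1.658\ldots$.

\subsection{Arbitrary covariances}

\begin{theorem}\label{thm:gen}
Fix $a_1,\dots,a_k\in(0,1)$.
\begin{enumerate}[i)]
\item For every correlation matrix $\Sigma$ and every $n\ge k$, $\Lambda_n(\Sigma)=\Lambda_k(\Sigma)$. If $\Sigma$ is positive definite, the supremum is attained.
\item If $\Sigma$ is positive definite, then $\Lambda_n(\Sigma)$ is attained by half-spaces, parallel or not, if and only if there are signs $\eps_i$ with $\eps_i\eps_j\Sigma_{ij}\ge0$ for all $i,j$.
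\item Suppose all $a_i=a$. If $d\ge2$ and $d(d+1)/2\le k$, then some $\Sigma$ has $\Lambda_{d-1}(\Sigma)<\Lambda_d(\Sigma)$. If $k\ge3$ is odd, then $\Lambda_1(k,\rho,a)<\Lambda_2(k,\rho,a)$ for all $\rho<0$ close to $0$.
\end{enumerate}
\end{theorem}

By ii), half-spaces are never optimal for $k\ge3$ and $-\frac1{k-1}<\rho<0$. By iii), the reduction to dimension one needs $k$ to be even.

\subsection{Earlier work}

Theorem~\ref{thm:known} is the strongest earlier form of the EGT that we know of. The other problem of~\cite{IM}, the Standard Simplex Conjecture, concerns two vectors and many parts. See~\cite{He,Lu} for its present state.

Our dimension reductions test a maximizer against translations orthogonal to its barycenter. This idea comes from Gaussian isoperimetry~\cite{MR,BBJ}. Heilman and Tarter~\cite{HT1,HT2} used it to reduce the dimension in noise stability problems for two vectors, and Theorem~\ref{thm:gen}~i) is a $k$-vector counterpart of their results. Here the translation is paired with a dilation, so no regularity of boundaries is needed.

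The functional $N$ is a power of the $L^k$ norm of the Ornstein--Uhlenbeck operator at the imaginary parameter $i\sqrt{|\rho|}$. Its link with the Fourier transform is the one used by Beckner~\cite{Be}. Christ~\cite{Ch} studied $L^q$ norms of Fourier transforms of sets of given Lebesgue measure, by compactness followed by a second order expansion, and Section~\ref{sec:slab} follows the same general plan. The matrix in Theorem~\ref{thm:gen}~iii) is modeled on the extreme points in the Barvinok--Pataki rank bound~\cite{Ba,Pa}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the deformations and a Fourier representation. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:asym} in Section~\ref{sec:weak}. Both are used in Section~\ref{sec:slab} to prove the Slab Theorem. Section~\ref{sec:gen} treats arbitrary covariances, and Section~\ref{sec:concl} states what remains open.

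\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We identify sets with their indicators. We write $\E f=\int f\,d\gamma$ and $\Sb_\Sigma(f_1,\dots,f_k)=\E\prod_i f_i(X_i)$. Let $\F_a$ be the weak-$*$ compact set of $f:\R^n\to[0,1]$ with $\E f=a$. We use three elementary facts.
\begin{enumerate}[(F1)]
\item For $h\in L^1(\gamma)$, the maximizers of $\E[fh]$ over $\F_a$ equal $1$ on $\{h>\lambda\}$ and $0$ on $\{h<\lambda\}$ for some $\lambda$, and one of them is a set. Hence $\Lambda_n(\Sigma)$ is also the supremum of $\Sb_\Sigma$ over $f_i\in\F_{a_i}$.
\item If $f\in\F_{a+\eta}$, then a convex combination of $f$ with the constant $0$ or $1$ lies in $\F_a$ and is within $O_a(|\eta|)$ of $f$ in the supremum norm.
\item For fixed bounded $f_i$, $\Sb_\Sigma(f_1,\dots,f_k)$ is continuous in $\Sigma$. To see this, approximate each $f_i$ in $L^1(\gamma)$ by continuous functions.
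\end{enumerate}

\subsection{Translations and dilations}

Let $f_{s,t}(x)=f(e^{-t}(x_1-s),x_2,\dots,x_n)$. Derivatives in $s,t$ are taken at $s=t=0$. For bounded $f$,
\[
\E f_{s,t}=\int f(y)\,e^t\phi(e^ty_1+s,y_2,\dots,y_n)\,dy
\]
is smooth, and $\partial_s^2\E f_{s,t}=\E[(x_1^2-1)f]=-\partial_t\E f_{s,t}$. Therefore
\begin{equation}\label{eq:mean}
\E f_{s,s^2/2}=\E f-s\,\E[x_1f]+O(|s|^3).
\end{equation}

\subsection{A Fourier representation}

Until Section~\ref{sec:gen}, $k\ge3$ and $\Sigma$ is exchangeable with $\rho=-r<0$. Put
\[
c=(k-1)r\le1,\qquad \beta=1+r,\qquad b=\frac{\beta(1-c)}{r},\qquad\text{so that}\quad b+k\beta=\frac{\beta^2}{r}.
\]
Let $\varphi$ be the density of $N(0,\beta I_n)$, and define
\[
\hat f(\tau)=\int f(x)e^{i\tau\cdot x}\varphi(x)\,dx,\qquad
w(\tau)=\Big(\frac{\beta^2}{2\pi r}\Big)^{n/2}e^{-b|\tau|^2/2},\qquad
N(f)=\int|\hat f|^k\,w\,d\tau .
\]

\begin{lemma}\label{lem:fourier}
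For bounded $f_i$ we have $\Sb_\Sigma(f_1,\dots,f_k)=\int\prod_i\hat f_i\;w\,d\tau$.
\end{lemma}

\begin{proof}
Suppose $c<1$. Then $(\Sigma^{-1})_{ij}=\delta_{ij}/\beta+1/b$ and $\det\Sigma=\beta^{k-1}(1-c)$. So the joint density is
\[
\prod_i\varphi(x_i)\,\Big(\frac\beta{1-c}\Big)^{n/2}e^{-|\sum_i x_i|^2/2b}
=\prod_i\varphi(x_i)\int e^{i\tau\cdot\sum_i x_i}w(\tau)\,d\tau,
\]
and Fubini's theorem applies. For $c=1$ let $r\uparrow\frac1{k-1}$. The left side converges by (F3). On the right, $w$ converges boundedly, and $\hat f_i$ converges in $L^2\cap L^\infty$ because $\varphi$ converges in $L^1\cap L^2$.
\end{proof}

Reflecting a real $f$ conjugates $\hat f$. So for even $k$ and $n=1$ the new definition of $N$ agrees with \eqref{eq:Nprob}. For every $k$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Sb_\Sigma(f_1,\dots,f_k)\le\prod_iN(f_i)^{1/k}.
\end{equation}
The functional $N$ is strictly convex. Applying (F1) to its linearization shows that its supremum over $\F_a$ equals its supremum over sets. We define $M(a)$ to be this supremum for $n=1$, now also for odd $k$.

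If $f$ depends only on $x_1$, then $N(f)$ equals its one-dimensional value. Indeed, each further coordinate contributes the factor $\beta/\sqrt{r(b+k\beta)}=1$.

\section{Reduction to dimension one}\label{sec:one}

Write $\partial=\partial/\partial\tau_1$ and $D=\tau_1+\beta^{-1}\partial$. Where $\hat f\neq0$, put $u=\hat f/|\hat f|$ and define real functions $R,J$ by $D\hat f=(R+iJ)u$. Where $\hat f=0$, put $R=J=0$.

\begin{lemma}\label{lem:heat}
Let $c<1$ and let $f$ be real and bounded. Then $N(f_{s,t})$ is $C^2$ in $(s,t)$, and
\[
(\partial_s^2+\partial_t)N(f_{s,t})=k\int|\hat f|^{k-2}\big[(1-c)R^2+(k-1-r)J^2\big]w\,d\tau .
\]
The same holds for $c=1$ if $n=1$, $k\ge4$ and $f$ is a bounded interval.
\end{lemma}

\begin{proof}
Change variables as in the proof of \eqref{eq:mean}, and note that multiplication of $f$ by $x_1$ acts on $\hat f$ as $-i\partial$. This gives
\[
\partial_s\hat f_{s,t}=iD\hat f,\qquad \partial_s^2\hat f_{s,t}=-D^2\hat f,\qquad \partial_t\hat f_{s,t}=\partial D\hat f .
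\]
Let $\Gamma=|\hat f|^{k-2}\overline{\hat f}$. Since $iD\hat f=(-J+iR)u$ and $\partial-D=\frac r\beta\partial-\tau_1$, the chain rule gives
\[
\tfrac1k(\partial_s^2+\partial_t)N=\int|\hat f|^{k-2}\big[(k-1)J^2+R^2\big]w+\re\int\Gamma\,\big(\tfrac r\beta\partial-\tau_1\big)D\hat f\;w .
\]
Integrate the last term by parts. As $1-rb/\beta=c$, it becomes $-\re\int D\hat f\,(\frac r\beta\partial\Gamma+c\tau_1\Gamma)\,w$. We have $\partial\hat f=\beta(R-\tau_1|\hat f|+iJ)u$, so
\[
\tfrac r\beta\partial\Gamma+c\tau_1\Gamma=|\hat f|^{k-2}(cR-irJ)\,\bar u .
\]
The last term is thus $-\int|\hat f|^{k-2}(cR^2+rJ^2)w$, which gives the formula.

For $c<1$ these operations are justified by the Gaussian decay of $w$, since all derivatives of $\hat f_{s,t}$ grow at most polynomially in $\tau$. For a bounded interval, derivatives of order $j$ in $(s,t)$ are $O(|\tau|^{j-1})$ at infinity, and $\partial\hat f=O(|\tau|^{-1})$. All integrands are then $O(|\tau|^{2-k})$.
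\end{proof}

\begin{theorem}\label{thm:norm}
For every $k\ge3$ and every $n$, $\sup_{\F_a}N=M(a)$. If $c<1$, the supremum is attained, and every maximizer is a cylinder over a line.
\end{theorem}

\begin{proof}
Let $c<1$. By dominated convergence $N$ is weak-$*$ continuous on $\F_a$, so a maximizer $f$ exists. By strict convexity $f$ is an extreme point of $\F_a$, hence a set.

Take any direction orthogonal to $\E[xf]$, and rotate it to be the first coordinate. By \eqref{eq:mean} and (F2), $N(f_{\pm s,s^2/2})\le N(f)+O(|s|^3)$. Adding these two inequalities gives $(\partial_s^2+\partial_t)N\le0$.

Both coefficients in Lemma~\ref{lem:heat} are positive, so $D\hat f=0$ wherever $\hat f\ne0$. This set is dense, because $\hat f$ is real analytic and $\hat f(0)>0$. Hence $\hat f(\tau)=e^{-\beta\tau_1^2/2}\hat f(0,\tau_2,\dots,\tau_n)$, which says that $f$ does not depend on $x_1$. So $f$ is invariant along a hyperplane, and $N(f)\le M(a)$.

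For $c=1$ let $r$ increase to $r_*=\frac1{k-1}$, and show the dependence on $r$ by a subscript. As in Lemma~\ref{lem:fourier}, $N_r(f)\to N_{r_*}(f)$. The convergence of $\hat f$ in $L^k$ is uniform over $\F_a$, and $w_r\le(1+o(1))w_{r_*}$. Hence $\limsup M_r(a)\le M_{r_*}(a)$, and so $N_{r_*}(f)\le M_{r_*}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The inequality follows from \eqref{eq:holder} and Theorem~\ref{thm:norm}. For equal measures it is sharp by \eqref{eq:Nprob}. In a maximizing $k$-tuple each set must maximize $N$, by \eqref{eq:holder}.
\end{proof}

\section{Weak correlations}\label{sec:weak}

In this section and the next, $n=1$, $a$ is fixed, and $r$ is small in terms of $a$. The positive constants $C,\delta,\tau_0$ and all implied constants depend only on $a$ unless stated otherwise. In particular they do not depend on $k$. Note that $kr\le1+r$ and $k+b\ge1/r$.

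\subsection{The limiting functional}

For $f\in\F_a$ let $z,V$ be the mean and variance of the density $f\phi/a$. This density is at most $\phi/a$, so its moments are bounded and $V\ge\delta$. Define
\[
K=1-\theta+\theta V,\qquad
\psi_\theta(f)=\frac{V+z^2-1}2-\frac{\log K}{2\theta},\qquad
q(x)=\frac{x^2}2-\frac{(x-z)^2}{2K},
\]
with $\psi_0(f)=z^2/2$. Then $\psi_\theta(f)$ is jointly continuous in $\theta\in[0,1+\delta]$ and $f$, for the weak-$*$ topology.

Expanding $\varphi/\phi=\beta^{-1/2}e^{rx^2/2\beta}$ shows that $f\varphi/\hat f(0)$ has mean $z+O(r)$ and variance $V+O(r)$. It also shows that, for $|\tau|\le\tau_0$,
\begin{equation}\label{eq:taylor}
\log\frac{|\hat f(\tau)|}a=\frac r2(V+z^2-1)-\frac{V\tau^2}2+O(r^2+\tau^4).
\end{equation}
For all $\tau$ we have the standard bound $|\hat f(\tau)|\le\hat f(0)e^{-\delta\min(\tau^2,1)}$. Indeed, $1-|\hat f(\tau)/\hat f(0)|^2=\E(1-\cos\tau Y)$, where $Y$ has bounded density and lies in $[-C,C]$ with probability at least $\frac12$. The part of $[-C,C]$ on which $1-\cos\tau y\le\eps\min(\tau^2,1)$ has length $O(\sqrt\eps)$, and we take $\eps$ small.

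Since $\hat f(0)^k\le Ca^k$ and $k+b\ge1/r$, it follows that
\begin{equation}\label{eq:dom}
|\hat f|^{k-j}w\le Ca^kr^{-1/2}e^{-\delta\min(\tau^2,1)/r}\qquad(0\le j\le\min(k,6)).
\end{equation}

\begin{lemma}\label{lem:expand}
Uniformly over $f\in\F_a$, we have $N(f)=a^k\big(e^{kr\psi_{kr}(f)}+O(kr^2)\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dom} with $j=2$ and Plancherel's theorem, the range $|\tau|>\tau_0$ contributes $O(a^ke^{-\delta/r})$. In the remaining range put $\tau=\sqrt r\,\xi/\beta$. Then $w\,d\tau=e^{kr\xi^2/2\beta}\phi(\xi)\,d\xi$, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:xi}
|\hat f|^kw\,d\tau=a^k\exp\Big(\frac{kr}2\big[V+z^2-1+(1-V)\xi^2\big]+O\big(kr^2(1+\xi^4)\big)\Big)\phi(\xi)\,d\xi .
\end{equation}
With the error term, this density is at most $Ca^ke^{-\delta\xi^2}$ by \eqref{eq:dom}. Without it the same bound holds, because $1-kr(1-V)\ge\delta$. Dropping the error term therefore changes the integral by $O(a^kkr^2)$. What remains is a Gaussian integral, equal to $a^ke^{kr\psi_{kr}(f)}$ up to an exponentially small tail.
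\end{proof}

\subsection{Its maximizers}

Let $I_p=[p-\ell,p+\ell]$, where $\ell=\ell(p)$ is determined by $\gamma(I_p)=a$. The function $\ell$ is even and real analytic.

\begin{lemma}\label{lem:meanfield}
The maximizers of $\psi_0$ on $\F_a$ are the two half-lines. For $0<\theta\le1$, every maximizer of $\psi_\theta$ is a bounded interval, and its function $q$ is strictly larger at the midpoint than at the endpoints. For $\theta=1$ the only maximizer is $I_0$, and $\psi_1(I_p)=\psi_1(I_0)-\kappa p^4+O(p^6)$ with $\kappa>0$.
\end{lemma}

\begin{proof}
The first claim is (F1). Let $\theta>0$. Maximizers exist by compactness, and the derivative of $\psi_\theta$ in a direction $g$ with $\E g=0$ is $\E[gq]/a$.

If $q$ is constant, then $V=1$, $z=0$ and $\psi_\theta=0$. This is not the maximum, since $\psi_\theta\ge z^2/2>0$ for a half-line. So by (F1) a maximizer is a superlevel set of the non-constant quadratic $q$. It is not a half-line: half-lines have $V<1$, which makes $q$ strictly concave. It is therefore an interval $[p-\ell,p+\ell]$ or the complement of one. In the first case $q$ is strictly concave with vertex $p$.

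In either case, vary $p$ and adjust $\ell$ to keep the measure fixed. Both endpoints move to the right, and they sweep out Gaussian mass at a common rate $\nu>0$. Hence
\begin{equation}\label{eq:dpsi}
\frac{d\psi_\theta}{dp}=\pm\frac\nu a\big(q(p+\ell)-q(p-\ell)\big)=\pm\frac{2\nu\ell}{aK}\big(z-\theta p(1-V)\big),
\end{equation}
with the sign $+$ for the interval and $-$ for the complement. Let $p>0$. Integration by parts gives
\[
az=\pm\big(\phi(p-\ell)-\phi(p+\ell)\big),\qquad
a(1-V-z^2)=\pm\big((p+\ell)\phi(p+\ell)-(p-\ell)\phi(p-\ell)\big).
\]
As $\phi(p-\ell)/\phi(p+\ell)=e^{2p\ell}$, both cases yield $1-V=z(z+\ell\coth p\ell-p)$. Equivalently,
\begin{equation}\label{eq:mu}
z-p(1-V)=pz(\mu-\mu_0),\qquad \mu=p-z,\quad \mu_0=\ell\coth p\ell-\frac1p .
\end{equation}

Here $\mu_0$ is the average of the increasing function $y\tanh py$ over $[0,\ell]$ with weight $\cosh py$. The number $\mu$ is the average of the same function with weight $e^{-y^2/2}\cosh py$, taken over $[0,\ell]$ for the interval and over $[\ell,\infty)$ for the complement. So the interval has $z>0$ and $\mu<\mu_0$, while the complement has $z<0$ and $\mu>\mu_0$. In both cases \eqref{eq:mu} is negative.

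For the complement it follows that $z-\theta p(1-V)=(1-\theta)z+\theta(z-p(1-V))<0$. By \eqref{eq:dpsi} and symmetry, $\psi_\theta$ is then strictly increasing in $|p|$, so no complement is a maximizer.

For the interval and $\theta=1$, $\psi_1$ is strictly decreasing in $|p|$. As $p\to0$ we have $z\sim(1-V)p$ and $\mu-\mu_0\sim(V-\ell^2/3)p$. Since $V<\min(1,\ell^2/3)$ at $p=0$, the derivative \eqref{eq:dpsi} is asymptotic to a negative multiple of $p^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
If $r$ is not small, then $k$ is bounded and there is nothing to prove. Otherwise, since $kr=c+r$, Lemmas~\ref{lem:expand} and~\ref{lem:meanfield} give $M(a)=a^k(\max_Ie^{c\psi_c(I)}+O(r))$. The upper bound follows from \eqref{eq:holder} and Theorem~\ref{thm:norm}.

For the lower bound take $\lceil k/2\rceil$ copies of a maximizing interval $I$ and $\lfloor k/2\rfloor$ copies of $-I$. For even $k$ the value is $N(I)$. For odd $k$ it is $\int|\hat I|^{k-1}\re\hat I\;w$. As $0\le|\hat I|-\re\hat I\le C\tau^2$, this is $N(I)-O(a^kr)$ by \eqref{eq:dom}, the range $|\tau|>\tau_0$ being handled as in Lemma~\ref{lem:expand}.
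\end{proof}

\section{Proof of the Slab Theorem}\label{sec:slab}

Now $k\ge4$ is even. By Theorem~\ref{thm:one} it suffices to show that $M(a)$ is attained by a bounded interval, which is symmetric if $c=1$. Section~\ref{sec:weak} shows that a good set is close to an interval. We will show that changing the set into a suitable interval gains more at first order than it can lose at second order.

\subsection{The first and second variation}

For an interval $I$ of measure $a$, possibly a half-line, let
\[
h_I(x)=\P\big(X_2,\dots,X_{k/2}\in I,\ X_{k/2+1},\dots,X_k\in-I\ \big|\ X_1=x\big).
\]
Pr\'ekopa's theorem~\cite{Pr} says that $y\mapsto\P(Y+y\in B)$ is log-concave when $Y$ is Gaussian and $B$ is convex. Hence $h_I$ is log-concave. It is continuous, and by Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:h}
h_I(x)=\frac{\varphi(x)}{\phi(x)}\int|\hat I|^{k-2}\re\big(\overline{\hat I}\,e^{i\tau x}\big)w\,d\tau .
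\end{equation}
Here we used $|\hat I|\le C/|\tau|$, which holds because $1_I\varphi$ has bounded variation. The derivative of $N$ at $I$ in the direction $g$ is thus $k\,\E[gh_I]$.

\begin{lemma}\label{lem:h}
Let $q$ be the quadratic of $I$ with $\theta=kr$. For $x$ in a fixed bounded set, on which the error may depend,
\[
h_I(x)=\lambda_I\big(1+rq(x)+O(r^2)\big),\qquad \lambda_I\ge\delta a^k .
\]
\end{lemma}

\begin{proof}
The range $|\tau|>\tau_0$ contributes $O(a^ke^{-\delta/r})$ to \eqref{eq:h}, by \eqref{eq:dom} with $j=3$. For $|\tau|\le\tau_0$,
\[
\re\big(\overline{\hat I}e^{i\tau x}\big)=\hat I(0)\Big(1-\tfrac12\big(V+(x-z)^2\big)\tau^2+O(r^2+\tau^4)\Big).
\]
By \eqref{eq:xi} and \eqref{eq:dom}, the measure $|\hat I|^{k-2}w\,d\tau$ on this range has mass at least $\delta a^k$. After normalization, $\tau^2$ has mean $r/K+O(r^2)$ and $\tau^4$ has mean $O(r^2)$. Finally $\varphi/\phi=1+\frac r2(x^2-1)+O(r^2)$. Collect the factors independent of $x$ into $\lambda_I$.
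\end{proof}

\begin{lemma}\label{lem:second}
Let $A$ be a set and $I$ an interval, both of measure $a$, and let $\Delta=1_A-1_I$. Let $\pi:\R\to[-L,L]$ take at most two values, and suppose that $\int\Delta\,d\gamma=0$ over each level set of $\pi$. Put
\[
\cE=\int|\Delta(x)|\,|x-\pi(x)|\,e^{x^2/8}\,d\gamma .
\]
Then $N(A)-N(I)\le k\,\E[\Delta h_I]+Ca^kkr\,\cE^2$, where $C$ depends on $a$ and $L$.
\end{lemma}

\begin{proof}
If $|g'(x)|\le e^{x^2/8}$, then $|\E[\Delta g]|=|\E[\Delta(g-g\circ\pi)]|\le C\cE$. Apply this to multiples of $x^je^{i\tau x}\varphi/\phi$, noting that $|(\varphi/\phi)'|\le Cre^{x^2/8}$. We obtain
\begin{equation}\label{eq:Delta}
|\hat\Delta(0)|\le Cr\cE,\qquad|\hat\Delta^{(j)}(\tau)|\le C(1+|\tau|)\cE\quad(j=0,1,2).
\end{equation}
Splitting according to whether $|x-\pi(x)|\le\sqrt\cE$ gives $\int|\Delta|\varphi\,dx\le C\sqrt\cE$. Hence
\[
\int|\hat\Delta|^6\le\|\hat\Delta\|_\infty^4\|\hat\Delta\|_2^2\le C\cE^{5/2}\le C\cE^2 .
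\]

Let $T=\max(|\hat A|,|\hat I|)$, which satisfies \eqref{eq:dom}, and let
\[
d=|\hat A|^2-|\hat I|^2=2\re\big(\overline{\hat I}\hat\Delta\big)+|\hat\Delta|^2=\re\big(\overline{(\hat A+\hat I)}\,\hat\Delta\big).
\]
Taylor's theorem for $y\mapsto y^{k/2}$, together with \eqref{eq:h}, gives
\[
N(A)-N(I)-k\,\E[\Delta h_I]\le\int\big(k|\hat\Delta|^2T^{k-2}+k^2d^2T^{k-4}\big)w\,d\tau .
\]

Consider $|\tau|\le\tau_0$. The function $d$ is even, so \eqref{eq:Delta} gives $|\hat\Delta|\le C(r+|\tau|)\cE$ and $|d|\le C(r+\tau^2)\cE$. By \eqref{eq:dom}, this range contributes at most $Ca^k(kr+k^2r^2)\cE^2\le Ca^kkr\cE^2$.

For $|\tau|>\tau_0$ use $|d|\le2T|\hat\Delta|$, which bounds the integrand by $5k^2|\hat\Delta|^2T^{k-2}w$. Suppose $k\ge6$. Since $T\le C/|\tau|+|\hat\Delta|$, we have $\int_{|\tau|>\tau_0}|\hat\Delta|^2T^4\le C\cE^2$. Then \eqref{eq:dom} with $j=6$ bounds the contribution by $Ca^kk^2e^{-\delta/r}\cE^2$. If $k=4$, then $b\ge1/(2r)$, and the same bound follows from \eqref{eq:Delta} and the decay of $w$. As $k\le2/r$, this is at most $Ca^kkr\cE^2$.
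\end{proof}

\subsection{An interval is optimal}

Let $I^\circ$ maximize $N$ over the compact family of intervals and half-lines of measure $a$. By convexity, $\E[(1_{I'}-1_{I^\circ})h_{I^\circ}]\le0$ for every $I'$ in this family.

If $I^\circ=(-\infty,t]$, then $h_{I^\circ}(t)>0$ by Lemma~\ref{lem:h}, whereas $h_{I^\circ}(x)\le\P(X_2\le t\mid X_1=x)\to0$ as $x\to-\infty$. Moving a little mass from the far left to just right of $t$ then violates the inequality. So $I^\circ$ is bounded. The same inequality shows that $h_{I^\circ}$ takes equal values at the two endpoints.

Suppose that, along a sequence of pairs $(k,r)$ with $r\to0$, there are sets $A$ of measure $a$ with $N(A)>N(I^\circ)$. Pass to a subsequence on which $kr\to\theta\in[0,1]$ and both $1_A$ and $1_{I^\circ}$ converge weak-$*$. Lemma~\ref{lem:expand} gives
\[
\frac1{kr}\log\frac{N(f)}{a^k}=\psi_{kr}(f)+O(r).
\]
The maximum of $\psi_\theta$ is attained by an interval or a half-line, so both limits maximize $\psi_\theta$. By Lemma~\ref{lem:meanfield} they are sets, and hence the convergence holds in $L^1(\gamma)$. Constants may now depend on the subsequence.

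We choose an interval $I=[x_-,x_+]$ and a point $x_0$ inside it. Write $\sigma(x)=x_-$ for $x\le x_0$ and $\sigma(x)=x_+$ for $x>x_0$.
\begin{itemize}
\item If $\theta>0$, then $A$ converges to a bounded interval. Let $x_0$ be its midpoint. Choose $I$ to have the same measure as $A$ on each side of $x_0$, and put $\pi=\sigma$. Then $I$ has the same limit as $A$.
\item If $\theta=0$, reflect $A$ and $I^\circ$ if necessary so that both converge to $(-\infty,t_*]$. Take $I=I^\circ$, $x_0=t_*-1$ and $\pi\equiv x_+$. Then $x_-\to-\infty$ and $x_+\to t_*$.
\end{itemize}
Let $h=h_I$ and $\Delta=1_A-1_I$. In both cases Lemma~\ref{lem:second} applies with a fixed $L$, and $\E[\Delta\cdot h\circ\sigma]=0$. For $\theta=0$ the latter holds because $h(x_-)=h(x_+)$. By Lemmas~\ref{lem:meanfield} and~\ref{lem:h}, and the same equality when $\theta=0$,
\[
h(x_\pm)\ge\delta a^k,\qquad\log h(x_0)-\log h(x_\pm)\ge\delta r .
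\]

By concavity, $\log h(x)-\log h(\sigma(x))$ is at least $\delta r|x-\sigma|/|x_0-\sigma|$ on $I$, where $\Delta\le0$. It is at most $-\delta r|x-\sigma|/|x_0-\sigma|$ off $I$, where $\Delta\ge0$. Since $|x_0-\sigma|\le C+|x|+|x-\sigma|$, we conclude that
\begin{equation}\label{eq:gain}
\E[\Delta h]\le-\delta a^kr\,W,\qquad W=\E[|\Delta|\,\omega],\quad\omega(x)=\frac{\min(1,|x-\sigma(x)|)}{1+|x|}.
\end{equation}
Note that $W\to0$.

We claim that $\cE=o(\sqrt W)$. Let $B=(x_--1,x_-+1)$ if $\theta=0$, and $B=\emptyset$ otherwise. Off $B$ we have $|x-\pi(x)|\le C(1+|x|)^2\omega(x)$. By H\"older's inequality, that region contributes to $\cE$ at most
\[
CW^{2/3}\Big(\int(1+|x|)^6e^{3x^2/8}\,d\gamma\Big)^{1/3}=O(W^{2/3}).
\]
On $B$, put $R=|x_-|\to\infty$. For every $\eps>0$,
\[
\int_B|\Delta|\,d\gamma\le2\eps\,\phi(R-1)+CRW/\eps .
\]
Optimizing in $\eps$, we see that $B$ contributes at most $CRe^{(R+1)^2/8}\big(R\,\phi(R-1)W\big)^{1/2}=o(\sqrt W)$. This proves the claim.

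Now Lemma~\ref{lem:second} and \eqref{eq:gain} give
\[
N(A)-N(I)\le a^kkr\,(-\delta+o(1))W\le0
\]
far enough along the sequence. This contradicts $N(A)>N(I^\circ)\ge N(I)$. Hence $N(I^\circ)=M(a)$ for all sufficiently small $r$, uniformly in $k$.

\subsection{The slab is symmetric when the vectors sum to zero}

Let $r=\frac1{k-1}$, so that $w$ is a constant, and put $G_k(p)=N(I_p)/a^k$. This function is even. By Lemmas~\ref{lem:expand} and~\ref{lem:meanfield}, $G_k(p)\to e^{\psi_1(I_p)}$, and the midpoint of $I^\circ$ tends to $0$ as $k\to\infty$. It remains to show that $0$ is the strict maximum of $G_k$ on a neighborhood independent of $k$.

First, $G_k''(0)=0$. Indeed $I_p=(I_0)_{p,t(p)}$ with $t(p)=\log(\ell(p)/\ell(0))$, and $t(p)=p^2/2+O(p^3)$ by \eqref{eq:mean}. So $a^kG_k''(0)$ is the quantity in Lemma~\ref{lem:heat} for $f=1_{I_0}$. It vanishes, because $c=1$ and because $\hat I_0$ is real, which gives $J=0$.

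Second, $G_k$ converges near $0$ together with its derivatives. Rescaling $\tau$, write
\[
N(I_p)=\frac w\ell\int\big(H(\tau)H(-\tau)\big)^{k/2}d\tau,\qquad H(\tau)=\ell\int_{-1}^1e^{i\tau y}\varphi(p+\ell y)\,dy .
\]
For $p$ in a small complex disc around $0$, independent of $k$, the function $H$ is analytic in $p$. It satisfies $H(0)=a+O(r)$, since the identity $\ell\int_{-1}^1\phi(p+\ell y)\,dy=a$ continues analytically. It also satisfies
\[
|H(\tau)|\le C/|\tau|,\qquad|H(\tau)H(-\tau)|\le|H(0)|^2e^{-\delta\min(\tau^2,1)} .
\]
The first bound is integration by parts. The second holds at $p=0$ and persists on a small disc. For small $\tau$ this follows by Taylor expansion of the even function $H(\tau)H(-\tau)$, for large $\tau$ from the first bound, and in between by continuity.

As $w=O(\sqrt k)$, the functions $G_k$ are analytic and uniformly bounded on the disc. Vitali's theorem gives the convergence of the derivatives.

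By Lemma~\ref{lem:meanfield}, the fourth derivative of $G_k$ is therefore negative on a fixed neighborhood of $0$ for all large $k$. Its first three derivatives vanish at $0$, so $0$ is the strict maximum there. Thus $I^\circ=I_0$ for large $k$. Decreasing $r_0$ if necessary completes the proof of Theorem~\ref{thm:slab}.\qed

\section{Arbitrary covariances}\label{sec:gen}

For positive definite $\Sigma$ and bounded $f_j$, let $h_i(x)=\E[\prod_{j\ne i}f_j(X_j)\mid X_i=x]$. This is a Gaussian convolution composed with a linear map, so it is smooth with bounded derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:gen} i)]
Suppose first that $\Sigma$ is positive definite. The joint law has a density, so $\Sb_\Sigma$ is jointly weak-$*$ continuous. With (F1), this shows that the supremum is attained.

Fix $\eps>0$, and let $(f_i)$ maximize the upper semicontinuous functional
\[
\Sb_\Sigma(f_1,\dots,f_k)-\eps\sum_i\E f_i^2
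\]
over $f_i\in\F_{a_i}$. Optimizing in $f_i$ alone shows that $f_i$ is the truncation of $(h_i-\lambda_i)/2\eps$ to $[0,1]$, for some $\lambda_i$. In particular $f_i$ is Lipschitz.

Take a direction orthogonal to all $k$ vectors $\E[xf_i]$, and rotate it to be the first coordinate. Define
\[
F(s,t)=\Sb_\Sigma\big((f_1)_{s_1,t_1},\dots,(f_k)_{s_k,t_k}\big),\qquad
Q_{ij}=\partial_{s_i}\partial_{s_j}F+\delta_{ij}\partial_{t_i}F .
\]
Set $t_i=s_i^2/2$. By \eqref{eq:mean}, the means change by $O(|s|^3)$, and the penalty changes by a linear term plus $O(|s|^3)$. Using (F2) and adding the inequalities for $s$ and $-s$, we get $s^TQs\le0$ for all $s\in\R^k$.

On the other hand, the density $g$ of $N(0,\Sigma)$ satisfies $\Sigma\nabla g=-yg$, and therefore
\[
\sum_{i,j}\Sigma_{ij}\partial_i\partial_jg+\sum_i\partial_i(y_ig)=0 .
\]
After moving the deformation onto the density, this reads $\tr(\Sigma Q)=0$. Since $\Sigma$ is positive definite and $Q$ is negative semidefinite, $Q=0$. The same change of variables gives
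\[
0=Q_{ii}=\int f_i\,\partial_1(\phi\,\partial_1h_i)\,dx=-\E[\partial_1f_i\,\partial_1h_i]=-2\eps\,\E(\partial_1f_i)^2 .
\]
So all $f_i$ depend only on the projection onto the span of the vectors $\E[xf_j]$. Hence $\Lambda_n(\Sigma)-k\eps\le\Lambda_k(\Sigma)$, and we let $\eps\to0$. The reverse inequality for $n\ge k$ is trivial.

For singular $\Sigma$ let $\Sigma_\eta=(1-\eta)\Sigma+\eta I_k$. Then $\Sb_{\Sigma_\eta}(f_1,\dots,f_k)=\Sb_\Sigma(Uf_1,\dots,Uf_k)$, where $Uf(x)=\int f(\sqrt{1-\eta}\,x+\sqrt\eta\,y)\,d\gamma(y)$ preserves $\F_a$. Hence $\Lambda_n(\Sigma_\eta)=\Lambda_k(\Sigma_\eta)\le\Lambda_k(\Sigma)$. Let $\eta\to0$ and use (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen} ii)]
If the signs exist, apply Theorem~\ref{thm:known} to the vectors $\eps_iX_i$.

Conversely, suppose that the half-spaces $H_i=\{x:x\cdot v_i\le t_i\}$, with $|v_i|=1$, are optimal. Each $h_i$ is continuous and positive. By (F1), it is bounded below on $H_i$ by a positive constant. For $j\ne i$ we also have
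\[
h_i(x)\le\P(X_j\in H_j\mid X_i=x),
\]
and the right side tends to $0$ as $\Sigma_{ij}\,x\cdot v_j\to\infty$. So $\Sigma_{ij}\,x\cdot v_j$ is bounded above on $H_i$. This forces $\Sigma_{ij}v_j$ to be a non-negative multiple of $v_i$. Choose a vector $v$ that is not orthogonal to any $v_i$, and take $\eps_i=\operatorname{sign}(v\cdot v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen} iii)]
Let $T$ be symmetric with zero diagonal, and put $m_i=\int_{A_i}x\,d\gamma$. Expanding the density in $L^1$ gives, uniformly over sets in a fixed dimension,
\[
\Sb_{I_k+\eps T}(A_1,\dots,A_k)=a^k+\frac\eps2a^{k-2}\sum_{i\ne j}T_{ij}\,m_i\cdot m_j+O(\eps^2).
\]
By (F1), $|m_i|\le\iota$, where $\iota>0$ is the value for a half-space. Every vector of length $\iota$ arises from a half-space. So it suffices to show that the maximum of the sum over $|m_i|\le\iota$ strictly increases with the dimension, in the cases claimed.

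For $T_{ij}=-1$ the sum is $\sum_i|m_i|^2-|\sum_im_i|^2$. In the plane its maximum is $k\iota^2$. On the line it is affine in each $m_i$, so it is maximized with all $m_i=\pm\iota$. For odd $k$ this gives only $(k-1)\iota^2$.

For the other claim, let $Y$ be a $k\times d$ matrix whose rows are the unit vectors $e_j$ and $(e_j+e_l)/\sqrt2$ with $j<l$, each occurring at least once. Let $\Pi$ be the orthogonal projection onto its column space, and let $T$ be the off-diagonal part of $\Pi$. Each row of $Y$ is in the span of the others, so $\Pi_{ii}<1$. If $Z$ is the matrix with rows $m_i$, the sum equals
\[
\sum_i(1-\Pi_{ii})|m_i|^2-\tr Z^T(I_k-\Pi)Z\le\iota^2\sum_i(1-\Pi_{ii}).
\]
Equality holds for $Z=\iota Y$. In general it requires $Z=YB$ for some matrix $B$, with all rows of $Z$ of length $\iota$. By the choice of rows this forces $BB^T=\iota^2I_d$. That is impossible in dimension $d-1$, where the maximum is therefore strictly smaller.
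\end{proof}

\section{Conclusion}\label{sec:concl}

For negative correlation and even $k$, the extremal problem of the EGT with equal measures remains one-dimensional, and for weak correlations slabs take the place of half-spaces. Our results fall short of the following statement, which we have not proved.

\begin{conjecture}
The conclusion of Theorem~\ref{thm:slab} holds for every even $k\ge4$ and every $\rho\in[-\frac1{k-1},0)$. For $\rho=-\frac1{k-1}$ the symmetric slab is optimal for every $k\ge3$.
\end{conjecture}

For even $k$, Theorem~\ref{thm:one} reduces this to a question about subsets of the line. Theorem~\ref{thm:slab} settles it for all but finitely many even $k$, for each fixed $a$, but its threshold comes from compactness and is not explicit. For odd $k$ we have only the asymptotic statement of Theorem~\ref{thm:asym}.

For unequal measures, the bound of Theorem~\ref{thm:one} is not claimed to be sharp. For general covariances, the number of dimensions needed in the worst case lies between about $\sqrt{2k}$ and $k$, and its true order is open.

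\end{document}
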